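\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cd}{\overset{\mathcal{D}}{\to}}

\title{A short proof of the limit null distribution of a test for Gaussianity in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a sample of size $n$ from a distribution on a separable Hilbert space, Henze and Jim\'enez-Gamero test for Gaussianity by means of the squared $L^2(Q)$-distance $T_n$ between the empirical characteristic functional and that of the fitted Gaussian law. We give a short proof of their theorem on the limit null distribution of $nT_n$. It rests on one inequality for univariate normal samples, whose right-hand side does not involve the variance. Upon integration, this inequality shows that $\sqrt{nT_n}$ differs from the norm of a normalized sum of independent terms by at most $50/n$ in mean square, for every covariance operator and every symmetric probability measure $Q$. The fourth moment condition on $Q$ in the original theorem is therefore unnecessary. Consistency of the parametric bootstrap follows by a coupling, without a central limit theorem for triangular arrays.
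\end{abstract}

\section{Introduction}\label{secintro}

A classical way to assess normality is to measure the distance between the empirical characteristic function of the data and a normal characteristic function. This idea leads to the BHEP test, which goes back to Epps and Pulley \cite{EP83} on the real line, and to Baringhaus and Henze \cite{BH88} and Henze and Zirkler \cite{HZ90} in $\mathbb{R}^d$. Henze and Wagner \cite{HW97} expressed its limit null distribution in terms of a Gaussian process. For a survey, see \cite{EH20}, and for recent work on the spectrum of the limit and on incomplete data, see \cite{EEHOR26}, \cite{GPT26} and \cite{GW26}.

Henze and Jim\'enez-Gamero \cite{HJ} carried the test over to data in a separable Hilbert space. Their statistic $T_n$ is an integral with respect to a symmetric probability measure $Q$ on that space. Assuming that $Q$ has a finite fourth moment, they obtain the limit null distribution of $nT_n$ (\cite{HJ}, Theorem 5.1) and show that a parametric bootstrap has the same limit (\cite{HJ}, Theorem 5.3). The first proof combines three Taylor expansions, with remainders to be controlled in $L^2(Q)$, the central limit theorem, and a calculation of mixed Gaussian moments. The second proof repeats the expansions and verifies the three conditions of a limit theorem for triangular arrays due to Kundu et al.\ \cite{KMM00}. For the related kernel test of Kellner and Celisse \cite{KC15}, Makigusa and Naito \cite{MN19} expand only the fitted law, as a function of the mean and the covariance operator, and they assume that this function is twice continuously Fr\'echet differentiable.

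The aim of this paper is to prove both theorems of \cite{HJ} more simply, and with no moment condition on $Q$. At a fixed argument, the integrand of $T_n$ is a function of a univariate normal sample. We show that the error in linearizing it has a bound that is free of the variance of that sample. Such a bound can be integrated against any probability measure, so no expansion in a function space is needed, and the sample covariance operator plays no role beyond its one-dimensional projections.

The linear approximation itself and the use of the central limit theorem are taken from \cite{HJ}, and we expand only the fitted law, as in \cite{MN19}. The limit kernel is identified through the classical orthogonality of Hermite polynomials (see, e.g., \cite{NU06}, Section 1.1). That estimation of mean and variance removes the Hermite components of degrees one and two is well known, see, e.g., \cite{GPT26}. Proving bootstrap consistency by a mean square coupling of the summands is an idea of Bickel and Freedman \cite{BF81}. What we have not found elsewhere is the variance-free bound of Lemma \ref{lemrem}, and the resulting proofs.

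Section \ref{secuni} contains two lemmas on the univariate normal law, and Section \ref{secsetting} recalls the statistic. Both limit theorems are proved in Section \ref{secnull}, and Section \ref{secconcl} adds some remarks.

We write iid for independent and identically distributed, $\ii$ for the imaginary unit, and $\cd$ for convergence in distribution as $n\to\infty$. Apart from basic measure theory and functional analysis, we use two textbook facts about iid random elements $\xi_1,\xi_2,\ldots$ of a real separable Hilbert space, see Chapter 2 of \cite{BO00}. If $\E\|\xi_1\|<\infty$, then $n^{-1}\sum_{j=1}^n\xi_j\to\E\xi_1$ almost surely (strong law of large numbers). If $\E\|\xi_1\|^2<\infty$ and $\E\xi_1=0$, then $n^{-1/2}\sum_{j=1}^n\xi_j$ converges in distribution to a centred Gaussian element with the covariance operator of $\xi_1$ (central limit theorem).

\section{The univariate case revisited}\label{secuni}

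For $\sigma\ge 0$ and $y\in\mathbb{R}$, put
\[
\psi_\sigma(y)=e^{\ii y}-e^{-\sigma^2/2}\Big\{1+\ii y-\tfrac12\big(y^2-\sigma^2\big)\Big\},
\qquad
\Psi_\sigma(y)=\re\psi_\sigma(y)+\im\psi_\sigma(y).
\]
The first lemma compares an average of $\psi_\sigma$ with the difference between the empirical and the fitted characteristic function. Its point is that the bound does not depend on $\sigma$.

\begin{lemma}\label{lemrem}
Let $Y_1,\ldots,Y_n$ be iid ${\rm N}(0,\sigma^2)$, $\sigma\ge0$, with sample mean $\overline{Y}$ and sample variance $S^2=n^{-1}\sum_{j=1}^n(Y_j-\overline{Y})^2$, and let
\[
R=\frac1n\sum_{j=1}^n\psi_\sigma(Y_j)-\bigg\{\frac1n\sum_{j=1}^n e^{\ii Y_j}-e^{\ii\overline{Y}-S^2/2}\bigg\}.
\]
Then $\E|R|^2\le 50/n^2$.
\end{lemma}

\noindent{\sc Proof.} We may take $Y_j=\sigma N_j$, where $N_1,\ldots,N_n$ are iid standard normal with sample mean $m$ and sample variance $v$. Put $\lambda=\sigma^2/2$ and $w=\ii\sigma m-\lambda(v-1)$. Since $\ii\overline{Y}-S^2/2=w-\lambda$ and $n^{-1}\sum_{j=1}^nY_j^2=2\lambda(v+m^2)$, we have
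\[
R=e^{-\lambda}\big(e^w-1-w\big)+\lambda e^{-\lambda}m^2
 =w^2\int_0^1 r\,e^{(1-r)w-\lambda}\,\dd r+\lambda e^{-\lambda}m^2
\]
by Taylor's formula. Now $v\ge0$ gives $\re w\le\lambda$, so the integrand has modulus at most $re^{-\lambda r}$. As $|w|^2=2\lambda m^2+\lambda^2(v-1)^2$, it follows that
\begin{equation}\label{key}
|R|\le m^2\bigg(2\int_0^1\lambda re^{-\lambda r}\,\dd r+\lambda e^{-\lambda}\bigg)+(v-1)^2\int_0^\lambda xe^{-x}\,\dd x
\le 2m^2+(v-1)^2,
\end{equation}
where we used $xe^{-x}\le 1/2$ and $\int_0^\infty xe^{-x}\,\dd x=1$. Finally, $\E m^4=3/n^2$, and $nv\sim\chi^2_{n-1}$ yields $\E(v-1)^4=(12n^2+4n-15)/n^4\le 13/n^2$. Hence $\E|R|^2\le 8\,\E m^4+2\,\E(v-1)^4\le 50/n^2$. $\Box$

\vspace*{2mm}

The second lemma provides the covariance kernel. For $\sigma,\tau\ge0$ and $|\gamma|\le\sigma\tau$, let
\[
\kappa(\sigma,\tau,\gamma)=e^{-(\sigma^2+\tau^2)/2}\sum_{k\ge3}\frac{\gamma^k}{k!}.
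\]
The function $\kappa$ is continuous, and $|\kappa|\le1$ because $|\gamma|\le(\sigma^2+\tau^2)/2$.

\begin{lemma}\label{lemcov}
If $(Y,Z)$ is a centred, possibly degenerate, normal vector with variances $\sigma^2,\tau^2$ and covariance $\gamma$, then $\E\Psi_\sigma(Y)=0$ and $\E[\Psi_\sigma(Y)\Psi_\tau(Z)]=\kappa(\sigma,\tau,\gamma)$.
\end{lemma}

\noindent{\sc Proof.} Define real polynomials $h_k^\sigma$ by $\exp(zy-z^2\sigma^2/2)=\sum_{k\ge0}z^kh_k^\sigma(y)$, $z\in\mathbb{C}$. The first three are $1$, $y$ and $(y^2-\sigma^2)/2$, so the choice $z=\ii$ gives $\psi_\sigma=e^{-\sigma^2/2}\sum_{k\ge3}\ii^kh_k^\sigma$. Thus
\begin{equation}\label{series}
\Psi_\sigma=e^{-\sigma^2/2}\sum_{k\ge3}\varepsilon_kh_k^\sigma,
\qquad \varepsilon_k=\re(\ii^k)+\im(\ii^k)\in\{-1,1\}.
\end{equation}
Expectations may be taken term by term below, since $\sum_{k\ge0}|h_k^\sigma(Y)|\le\exp(|Y|+\sigma^2/2)$ is square integrable, and likewise for $Z$. For $s,t\in[-1,1]$,
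\[
\sum_{k,\ell\ge0}s^kt^\ell\,\E\big[h_k^\sigma(Y)h_\ell^\tau(Z)\big]
=\E\exp\Big(sY+tZ-\tfrac12s^2\sigma^2-\tfrac12t^2\tau^2\Big)=e^{st\gamma}.
\]
Hence $\E[h_k^\sigma(Y)h_\ell^\tau(Z)]$ is $\gamma^k/k!$ if $k=\ell$ and $0$ otherwise. In particular, $\E h_k^\sigma(Y)=0$ for $k\ge1$, and both assertions follow from \eqref{series}. $\Box$

\section{The Hilbert space setting and the statistic $T_n$}\label{secsetting}

Let $\HH$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\HH$. The observations $X_1,X_2,\ldots$ are iid copies of a random element $X$ of $\HH$ with $\E\|X\|_\HH^2<\infty$, mean $\mu$ and covariance operator $\CC$. We put $\sigma_{f,g}=\langle\CC f,g\rangle$ and $\sigma_f=\sqrt{\sigma_{f,f}}$. The notation $X\sim{\rm N}(\mu,\CC)$ means that $\langle f,X\rangle\sim{\rm N}(\langle f,\mu\rangle,\sigma_f^2)$ for each $f\in\HH$. We allow $\CC$ to be degenerate.

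Write $\overline{X}_n$ for the sample mean, and let $\CC_nf=n^{-1}\sum_{j=1}^n\langle f,X_j-\overline{X}_n\rangle(X_j-\overline{X}_n)$ be the sample covariance operator. As in \cite{HJ}, $Q$ is a Borel probability measure on $\HH$ that is invariant under $f\mapsto-f$. We denote by $L^2_Q$ the separable Hilbert space of real functions on $\HH$ that are square integrable with respect to $Q$, and by $\|\cdot\|_Q$ its norm, which we also use for complex functions. The statistic of \cite{HJ} is
\[
T_n=\|D_n\|_Q^2,\qquad
D_n(f)=\frac1n\sum_{j=1}^n e^{\ii\langle f,X_j\rangle}-\exp\Big(\ii\langle f,\overline{X}_n\rangle-\tfrac12\langle\CC_nf,f\rangle\Big).
\]
A common translation of the observations multiplies $D_n(f)$ by a number of modulus one and leaves $T_n$ unchanged, so we may assume $\mu=0$. Moreover, $\langle f,\overline{X}_n\rangle$ and $\langle\CC_nf,f\rangle$ are the sample mean and the sample variance of $Y_j=\langle f,X_j\rangle$, $j=1,\ldots,n$. Hence $D_n(f)$ is exactly the expression in braces in Lemma \ref{lemrem}. We shall compare $\sqrt{n}D_n$ with
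\[
U_n(f)=\frac1{\sqrt n}\sum_{j=1}^n\psi_{\sigma_f}(\langle f,X_j\rangle),
\]
whose real counterpart is
\begin{equation}\label{defW}
W_n(f)=\re U_n(f)+\im U_n(f)=\frac1{\sqrt n}\sum_{j=1}^n\Psi_{\sigma_f}(\langle f,X_j\rangle).
\end{equation}
All these functions are jointly continuous in $f$ and the observations, so Fubini's theorem applies to them.

\section{The limit null distribution of $T_n$}\label{secnull}

The following result contains Theorem 5.1 of \cite{HJ}, where $\int_\HH\|f\|_\HH^4\,Q(\dd f)<\infty$ is assumed in addition.

\begin{theorem}\label{thmnull}
Let $X_1,X_2,\ldots$ be iid ${\rm N}(\mu,\CC)$. Then $nT_n\cd\|\mathcal{V}\|_Q^2$, where $\mathcal{V}$ is a centred Gaussian element of $L^2_Q$ with covariance kernel
\begin{equation}\label{kernel}
K(f,g)=\exp\Big(-\tfrac12(\sigma_f^2+\sigma_g^2)\Big)\Big\{\exp(\sigma_{f,g})-1-\sigma_{f,g}-\tfrac12\sigma_{f,g}^2\Big\}.
\end{equation}
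Moreover, taking $\mu=0$, we have for each $n\ge1$
\begin{equation}\label{approx}
\E\Big(\sqrt{nT_n}-\|W_n\|_Q\Big)^2\le\frac{50}{n}.
\end{equation}
\end{theorem}

\noindent{\sc Proof.} Let $\mu=0$. For each $f$, Lemma \ref{lemrem} gives $\E|\sqrt nD_n(f)-U_n(f)|^2\le50/n$. Integration with respect to $Q$ yields
\[
\E\|\sqrt nD_n-U_n\|_Q^2\le 50/n.
\]
Since $D_n$ is bounded, $\|U_n\|_Q$ is finite almost surely. Furthermore, $U_n(-f)$ is the complex conjugate of $U_n(f)$, so $W_n^2-|U_n|^2=2\re U_n\im U_n$ is an odd function of $f$. By the symmetry of $Q$ we obtain $\|U_n\|_Q=\|W_n\|_Q$, and \eqref{approx} follows from the triangle inequality.

By Lemma \ref{lemcov}, the iid summands $f\mapsto\Psi_{\sigma_f}(\langle f,X_j\rangle)$ in \eqref{defW} are centred and have covariance kernel $\kappa(\sigma_f,\sigma_g,\sigma_{f,g})=K(f,g)$. Their expected squared norm in $L^2_Q$ is $\int_\HH K(f,f)\,Q(\dd f)\le1$. The central limit theorem thus gives $W_n\cd\mathcal{V}$ in $L^2_Q$. In view of \eqref{approx}, $\sqrt{nT_n}\cd\|\mathcal{V}\|_Q$, and it remains to take squares. $\Box$

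\begin{remark}
In \cite{HJ}, the sum $W_n$ is reached by separate expansions of a cosine, a sine and an exponential. The remainders and a product of two sample averages then have to be handled in $L^2_Q$, which calls for a law of large numbers in that space, a rate for $\CC_n-\CC$, and moments of $Q$. Here, \eqref{key} replaces all of these steps. The factor $r$ in the integral form of Taylor's remainder is what makes this possible: $\int_0^1re^{-\lambda r}\,\dd r\le\lambda^{-2}$ cancels the factor $\lambda^2=\sigma_f^4/4$ in $|w|^2$.
\end{remark}

We turn to the bootstrap. Given the data, let $T_n^*$ be the statistic $T_n$ computed from $n$ iid observations with law ${\rm N}(0,\CC_n)$. The next result is Theorem 5.3 of \cite{HJ}, again without the moment condition on $Q$. Since \eqref{approx} holds for every covariance operator, the linearization need not be repeated.

\begin{theorem}\label{thmboot}
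Let $X_1,X_2,\ldots$ be iid copies of a random element $X$ of $\HH$, not necessarily Gaussian, with $\E\|X\|_\HH^2<\infty$ and covariance operator $\CC$. For almost every sequence of observations, the conditional distribution of $nT_n^*$ converges weakly to the distribution of $\|\mathcal{V}\|_Q^2$, with $\mathcal{V}$ as in Theorem \ref{thmnull}.
\end{theorem}

\noindent{\sc Proof.} The strong law of large numbers, applied in $\HH$ and in the space of Hilbert--Schmidt operators on $\HH$, shows that almost surely $\CC_n\to\CC$ in operator norm. Fix a sequence of observations with this property. Then $\CC_n^{1/2}\to\CC^{1/2}$ in operator norm as well, because the square root is a uniform limit of polynomials on each interval $[0,M]$.

Let $(e_k)$ be an orthonormal basis of $\HH$, and let $N_{j,k}$ be iid standard normal variables. The symbol $\E_*$ denotes expectation with respect to these variables. Since $\CC_n$ and $\CC$ have finite trace, the series
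\[
X_{n,j}^*=\sum_kN_{j,k}\,\CC_n^{1/2}e_k,\qquad X_j^\circ=\sum_kN_{j,k}\,\CC^{1/2}e_k
\]
converge in mean square. The pairs $(X_{n,j}^*,X_j^\circ)$, $j=1,\ldots,n$, are iid with marginals ${\rm N}(0,\CC_n)$ and ${\rm N}(0,\CC)$, and we may compute $T_n^*$ from their first components. The vector $(\langle f,X_{n,j}^*\rangle,\langle f,X_j^\circ\rangle)$ is centred normal, with standard deviations $s_{n,f}=\|\CC_n^{1/2}f\|_\HH$ and $\sigma_f$, and with covariance $\gamma_{n,f}=\langle\CC_n^{1/2}f,\CC^{1/2}f\rangle$.

Let $W_n^*$ and $W_n^\circ$ be the sums \eqref{defW} for the two samples, formed with $s_{n,f}$ and $\sigma_f$, respectively. Their difference is a normalized sum of centred iid terms, so Lemma \ref{lemcov} gives
\[
\E_*\|W_n^*-W_n^\circ\|_Q^2=\int_\HH\Big\{\kappa(s_{n,f},s_{n,f},s_{n,f}^2)-2\kappa(s_{n,f},\sigma_f,\gamma_{n,f})+\kappa(\sigma_f,\sigma_f,\sigma_f^2)\Big\}\,Q(\dd f).
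\]
The integrand is bounded by $4$, and it tends to $0$ because $s_{n,f}\to\sigma_f$ and $\gamma_{n,f}\to\sigma_f^2$. Hence the integral tends to $0$. Together with \eqref{approx} for the law ${\rm N}(0,\CC_n)$, this shows that $\E_*(\sqrt{nT_n^*}-\|W_n^\circ\|_Q)^2\to0$. As $W_n^\circ\cd\mathcal{V}$ by the proof of Theorem \ref{thmnull}, the assertion follows. $\Box$

\section{Concluding remarks}\label{secconcl}

Both limit theorems hold for heavy-tailed weights, such as Cauchy measures, which the fourth moment condition excludes. The bound \eqref{approx} also controls the mean of the statistic. Since $\E\|W_n\|_Q^2=\int_\HH K(f,f)\,Q(\dd f)=\E\|\mathcal{V}\|_Q^2$ for each $n$, Minkowski's inequality shows that under Gaussianity
\[
\Big|\big(\E[nT_n]\big)^{1/2}-\big(\E\|\mathcal{V}\|_Q^2\big)^{1/2}\Big|\le\sqrt{50/n},
\]
uniformly in $\HH$, $\CC$ and $Q$. We have made no attempt to optimize the constant.

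We have not revisited the results of \cite{HJ} on the behaviour of $T_n$ under fixed alternatives. Inequality \eqref{key} is deterministic and thus remains available there, but the moments of $v$ then depend on the direction $f$. It would be interesting to know how far the conditions on $Q$ can be relaxed in that case.

\end{document}
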